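# Three-loop effects for first-order electroweak phase transitions in the singlet extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase transition thermodynamics in the real-singlet extended Standard Model is known to two loops, or $\mathcal O(g^4)$. We extend it to $\mathcal O(g^5)$, the last order not affected by nonperturbative magnetic fields. For this we derive the three-loop effective potential of a general three-dimensional gauge-scalar theory with arbitrary masses. We find that 1) for transitions with a tree-level barrier, including those with Higgs-singlet mixing and a jump of the singlet, the $\mathcal O(g^5)$ free energy is real, infrared finite and gauge independent, and reduces to logarithms, dilogarithms and a known one-dimensional integral, 2) for a heavy singlet, three-loop terms widen the first-order region and partly undo the narrowing seen at two loops, 3) in the same limit they lower the critical temperature further, unless the singlet self-coupling exceeds about 1.3 times the portal coupling.

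## I. Introduction

The Standard Model has an electroweak crossover [1], and adding a real singlet is the simplest way to make the transition first order. Predictions are difficult because thermal perturbation theory is an expansion in $g$ rather than $g^2$, and the required portal couplings are large.

Niemi and Tenkanen [2] scanned this model with the two-loop potential of Ref. [3]. Compared with one loop, they found lower critical temperatures, narrower first-order regions, and stronger transitions where the singlet expectation value jumps. Later studies work at the same order [4], and lattice results exist for selected parameters [5]. The two-loop shifts are large enough that the next order is needed to interpret them.

Three-loop results in three dimensions (3D) are available for scalar theories [6] and for unbroken gauge theories [7, 8]. The closest earlier work is by Ekstedt, Schicho and Tenkanen [9], who treated the broken phase of SU(2) and U(1) theories with one Higgs multiplet, expanding in $m_h^2/m_W^2\ll1$. They also announced an automated calculation for generic models, of which we know no published account. For general $m_h/m_W$, the three-loop term of the SU(2)+Higgs theory was fitted to lattice data in Ref. [10]. The general four-dimensional vacuum potential is known at three loops [11]. Recent thermal work has concentrated on the hard scale, through higher-order matching [12] or by avoiding the high-$T$ expansion [13].

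None of these results covers a Higgs phase with two mixing scalars as heavy as the gauge bosons. Here we compute the three-loop potential for any gauge group, scalar content and spectrum. The main outcomes are:

- The critical temperature, latent heat and Higgs condensate of the singlet model are obtained one order beyond Ref. [2], for any mixing angle and including hypercharge and temporal gauge fields.
- The heavy-singlet relations used in Ref. [2] to explain the scans are extended to three loops. The series for the singlet-induced shift of the first-order boundary begins $1-2r+6.44\,r^2$, where $r$ is the portal loop parameter.
- The three-loop constants of Refs. [7, 9] follow as special cases, which tests the general formula.

Section II sets up the effective theory. Section III gives the potential, Sec. IV evaluates its integrals and Sec. V treats the infrared. Observables are defined in Sec. VI, singlet results are in Sec. VII, and Sec. VIII concludes. Appendix A derives the integrands and Appendix B contains the checks.

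## II. Model and high-$T$ effective description

Integrating out the non-zero Matsubara modes [14] gives a 3D gauge theory with potential

$$
\begin{aligned}
V={}&m_\phi^2\phi^\dagger\phi+\lambda(\phi^\dagger\phi)^2+b_1S+\tfrac12m_S^2S^2+\tfrac13b_3S^3+\tfrac14b_4S^4+\tfrac12(a_1S+a_2S^2)\phi^\dagger\phi\\
&+\tfrac12\big(m_D^2\mathcal A^2+m_D'^2\mathcal B^2+m_D''^2\mathcal C^2\big)+\phi^\dagger\phi\,(\kappa_1\mathcal A^2+\kappa_2\mathcal B^2+\kappa_3\mathcal C^2)\\
&+\kappa_4\,\mathcal B\,\phi^\dagger\mathcal A^a\sigma^a\phi+(\kappa_5S+\kappa_6S^2)\mathcal A^2+(\kappa_7S+\kappa_8S^2)\mathcal B^2 .
\end{aligned}\tag{1}
$$

Here $\mathcal A,\mathcal B,\mathcal C$ are the temporal SU(2), U(1) and SU(3) fields. All parameters are temperature-dependent 3D ones. Their matching through $\mathcal O(g^4)$ is known [3, 15], and we take it as input.

We count quartic couplings and squared gauge and Yukawa couplings as $g^2$. In four-dimensional normalization we take

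$$
m^2\sim g^2T^2,\qquad a_1,b_3\sim g^2T,\qquad b_1\sim g^2T^3,\qquad v,x\sim T,\tag{2}
$$

where $v$ and $x$ are the Higgs and singlet backgrounds. All terms in the first line of Eq. (1) are then comparable. An $n$-loop 3D vacuum graph contributes $g^{n+2}T^4$ to the free energy density.

Three-loop 3D graphs are the only missing ingredient at $\mathcal O(g^5)$, for the following reasons:

1. Matching is a series in $g^2$, so its first omitted terms are $\mathcal O(g^6)$.
2. A higher-dimensional operator costs a hard loop and two powers of $m/T$ relative to Eq. (1), and also enters at $\mathcal O(g^6)$.
3. Quartic couplings of the temporal fields are $\mathcal O(g^4)$ and multiply two tadpoles of order $g$.
4. The nonperturbative magnetic contribution is of order $T(g^2T)^3$ [16].

## III. Thermal effective potential

### A. Feynman rules

Consider a general theory of real scalars with a quartic potential in $d=3-2\epsilon$ dimensions,

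$$
\mathcal L=\tfrac14\big(\partial_\mu W^a_\nu-\partial_\nu W^a_\mu-f^{abc}W^b_\mu W^c_\nu\big)^2+\tfrac12\big(\partial_\mu\Phi+W^a_\mu t^a\Phi\big)^2+V(\Phi).\tag{3}
$$

The $t^a$ are real and antisymmetric, include the gauge couplings, and obey $[t^a,t^b]=-f^{abc}t^c$. Set $\Phi=\varphi+\psi$ and $u^a=t^a\varphi$. We add the background Feynman gauge term $\frac12(\partial\cdot W^a+u^a\cdot\psi)^2$ [17] and choose bases in which

$$
u^a\cdot u^b=m_a^2\delta^{ab},\qquad \partial_i\partial_jV+u^a_iu^a_j=m_i^2\delta_{ij}.\tag{4}
$$

Every propagator is then $1/D$ with $D=p^2+m^2$, times $\delta_{\mu\nu}$ for vectors. Ghosts have the masses $m_a$.

Let $\lambda_{ijk}$ and $\lambda_{ijkl}$ be the third and fourth derivatives of $V$ at $\varphi$, and define

$$
X^{ab}_i=-(t^bt^a\varphi)_i,\qquad G^{ab}_i=X^{ab}_i+X^{ba}_i,\qquad G^{ab}_{ij}=-\{t^a,t^b\}_{ij}.\tag{5}
$$

With incoming momenta $p,q,k$, the vertices (derivatives of $\mathcal L$) are:

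| Legs | Vertex |
|---|---|
| $\psi_i\psi_j\psi_k$ and $\psi_i\psi_j\psi_k\psi_l$ | $\lambda_{ijk}$ and $\lambda_{ijkl}$ |
| $\psi_i\psi_jW^a_\mu$ | $it^a_{ij}(p-q)_\mu$ |
| $W^a_\mu W^b_\nu\psi_i$ and $W^a_\mu W^b_\nu\psi_i\psi_j$ | $G^{ab}_i\delta_{\mu\nu}$ and $G^{ab}_{ij}\delta_{\mu\nu}$ |
| $W^a_\mu W^b_\nu W^c_\rho$ | $if^{abc}\Gamma_{\mu\nu\rho}$, with $\Gamma_{\mu\nu\rho}=\delta_{\mu\nu}(p-q)_\rho+\delta_{\nu\rho}(q-k)_\mu+\delta_{\rho\mu}(k-p)_\nu$ |
| $\bar c^ac^bW^c_\mu$ and $\bar c^ac^b\psi_i$ | $if^{abc}p_\mu$ and $X^{ab}_i$ |

The four-vector vertex is given in Appendix A. Indices $i,j,k,l,n$ label scalars, and $a,b,c,e$ label vectors or ghosts. All indices that are not free are summed.

### B. One and two loops

We use the $\overline{\rm MS}$ scheme with scale $\mu$, and **suppress a factor $1/(4\pi)$ per loop** in explicit values of integrals and potentials. Define

$$
A_1=\int_k\frac1{k^2+m_1^2},\qquad B_{12}(p)=\int_k\frac1{(k^2+m_1^2)((p-k)^2+m_2^2)},\qquad H_{123}=\int_p\frac{B_{12}}{D_3}.
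$$

Then $V_0=V(\varphi)$ and $V_1=-\frac13\big(\sum_im_i^3+\sum_am_a^3\big)$. The two-loop term is

$$
\begin{aligned}
V_2={}&\tfrac18\lambda_{iijj}A_iA_j+\tfrac14(t^a_{ij})^2\big[2(d-2)A_aA_i+A_iA_j\big]+\tfrac14(d-2)^2(f^{abc})^2A_aA_b+V_H+\delta V,\\
V_H={}&-\tfrac1{12}\lambda_{ijk}^2H_{ijk}+\tfrac14(t^a_{ij})^2(2m_i^2+2m_j^2-m_a^2)H_{aij}\\
&+\tfrac14\big[2X^{ab}_iX^{ba}_i-d(G^{ab}_i)^2\big]H_{abi}+\tfrac14(3d-4)(f^{abc})^2m_c^2H_{abc}.
\end{aligned}\tag{6}
$$

The counterterm $\delta V(\varphi)$ is $-V_H$ with $H\to1/(4\epsilon)$ and $d\to3$. It is a polynomial of degree two in $\varphi$. By super-renormalizability, no other counterterm is needed through three loops.

### C. Three loops

Following the organization of Ref. [18], we separate self-energy insertions from skeleton graphs. Our central result is

$$
\boxed{\,V_3=V_{\rm ring}+V_{\rm ball}+V_{\rm five}+V_{\rm Merc}+\tfrac12(\partial_i\partial_i\,\delta V)A_i\,}\tag{7}
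$$

with the four terms given below. They involve the combinations

$$
\begin{gathered}
C_{12}=\frac{A_2-A_1-(m_1^2-m_2^2)B_{12}}{p^2},\qquad R_{12}=\tfrac12(3B_{12}+C_{12}),\qquad Y_{12}=\tfrac12(m_1^2-m_2^2)C_{12},\\
U_{12}=\frac{(d-2)(A_1+A_2)-2Y_{12}+(p^2+2m_1^2+2m_2^2)B_{12}}{2(d-1)}.
\end{gathered}\tag{8}
$$

**Rings.** Graphs with two one-loop self-energies sum to

$$
V_{\rm ring}=-\frac14\int_p\left[\frac{\Pi_{ij}^2}{D_iD_j}+\frac{2p^2(\Pi^M_{ia})^2}{D_iD_a}+\frac{(d-1)(\Pi^T_{ab})^2+(\Pi^L_{ab})^2-2\Pi^{\rm gh}_{ab}\Pi^{\rm gh}_{ba}}{D_aD_b}\right].\tag{9}
$$

The scalar, mixed, transverse, longitudinal and ghost self-energies are

$$
\begin{aligned}
\Pi_{ij}={}&\tfrac12\lambda_{ijkk}A_k+\tfrac d2G^{aa}_{ij}A_a-\tfrac12\lambda_{ikl}\lambda_{jkl}B_{kl}+\big(X^{ab}_iX^{ba}_j-\tfrac d2G^{ab}_iG^{ab}_j\big)B_{ab}\\
&-t^a_{ik}t^a_{jk}\big[(2p^2-2m_k^2+m_a^2)B_{ka}+2A_a-A_k\big],\\
\Pi^M_{ia}={}&-\tfrac12\lambda_{ikl}t^a_{kl}C_{kl}-t^c_{ik}G^{ac}_kR_{kc}-\tfrac12f^{ace}\big[(d-1)G^{ce}_iC_{ce}+X^{ce}_i(B_{ce}-C_{ce})\big],\\
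\Pi^T_{ab}={}&t^a_{kl}t^b_{kl}U_{kl}-G^{ac}_kG^{bc}_kB_{kc}+f^{ace}f^{bce}\big[(d-2)U_{ce}+\tfrac12(m_c^2+m_e^2-4p^2)B_{ce}\big],\\
\Pi^L_{ab}={}&t^a_{kl}t^b_{kl}Y_{kl}-G^{ac}_kG^{bc}_kB_{kc}+f^{ace}f^{bce}\big[(d-2)Y_{ce}+\tfrac12(m_c^2+m_e^2)B_{ce}\big],\\
\Pi^{\rm gh}_{ab}={}&-X^{ae}_kX^{eb}_kB_{ek}-\tfrac12f^{aec}f^{bec}p^2(B_{ec}+C_{ec}).
\end{aligned}\tag{10}
$$

**Basketballs.** With $E_{1234}=\int_pB_{12}B_{34}$,

$$
V_{\rm ball}=-\tfrac1{48}\lambda_{ijkl}^2E_{ijkl}-\tfrac d8(G^{ab}_{ij})^2E_{ijab}-\tfrac3{16}d(d-1)\Big(\sum_ef^{abe}f^{a'b'e}\Big)^2E_{aba'b'}.\tag{11}
$$

**Five-line graphs.** The skeleton with one quartic and two cubic vertices gives

$$
\begin{aligned}
V_{\rm five}={}&\int_p\frac1{D_n}\Big\{\tfrac18\lambda_{ijkl}\lambda_{ijn}\lambda_{kln}B_{ij}B_{kl}+\tfrac d4G^{ab}_{ij}\lambda_{ijn}G^{ab}_nB_{ij}B_{ab}\\
&\qquad+\tfrac12G^{ab}_{ij}t^a_{in}t^b_{jn}\,p^2R_{ia}R_{jb}+\tfrac{d(d-1)}4f^{aa'e}f^{bb'e}G^{ab}_nG^{a'b'}_nB_{ab}B_{a'b'}\Big\}\\
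+{}&\int_p\frac1{D_c}\Big\{\tfrac18\lambda_{ijkl}t^c_{ij}t^c_{kl}\,p^2C_{ij}C_{kl}+\tfrac{d-1}4G^{ab}_{ij}t^c_{ij}f^{abc}p^2C_{ij}C_{ab}+\tfrac d2G^{ab}_{ij}G^{ac}_iG^{bc}_jB_{ia}B_{jb}\\
&\qquad+(d-1)p^2f^{abc}f^{a'b'c}\big[\tfrac{2d-5}8f^{aa'e}f^{bb'e}C_{ab}C_{a'b'}+\tfrac{27}{16}f^{abe}f^{a'b'e}B_{ab}B_{a'b'}\big]\Big\}.
\end{aligned}\tag{12}
$$

**Mercedes graphs.** Lines $1,\dots,6$ carry momenta $q_2-q_3$, $q_3-q_1$, $q_1-q_2$, $q_1$, $q_2$, $q_3$, with squares $z_1,\dots,z_6$. The vertices are $(123),(156),(264),(345)$, and line $n$ is opposite to line $n+3$. Write $\langle N\rangle=\int_{q_1q_2q_3}N/(D_1\cdots D_6)$.

Let $\mathsf g$ denote the coupling at a cubic vertex:

- For zero or two vector legs it is $\lambda_{ijk}$ or $G^{ab}_i$, extended symmetrically.
- For one or three vector legs it is $\mathsf g_{aij}=t^a_{ij}$ or $f^{abc}$, extended antisymmetrically.
- At a ghost vertex the order is (boson, antighost, ghost), with $\mathsf g_{iab}=X^{ab}_i$ and $\mathsf g_{cab}=f^{cab}$.

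Then

$$
V_{\rm Merc}=\sum_{\rm rows}w\sum_{\rm indices}\mathsf g_{123}\,\mathsf g_{156}\,\mathsf g_{264}\,\mathsf g_{345}\,\langle N\rangle,\tag{13}
$$

where the rows are those of Table I. In its last three rows the coupling product is instead $\mathsf g_{123}\mathsf g_{156}\mathsf g_{462}\mathsf g_{435}$.

**Table I.** Unlisted lines are scalars. We set $\sigma=z_2+z_3+z_5+z_6$, $\omega_1=\sigma-z_1-2z_4$ and $\omega_4=\sigma-z_4-2z_1$. "Cyc" adds the two images under $1\to2\to3\to1$, $4\to5\to6\to4$. The sums "adj" and "opp" run over the 12 adjacent and 3 opposite pairs of lines.

| Ghosts | Vectors | $w$ | $N$ |
|---|---|---|---|
| none | none | $-1/24$ | $1$ |
| none | 1 | $-1/4$ | $-\omega_1$ |
| none | 14 | $-1/8$ | $\omega_1\omega_4$ |
| none | 56 | $-1/2$ | $\frac12(z_1+z_5+z_6)-z_2-z_3-2z_4$ |
| none | 456 | $-1/6$ | $d$ |
| none | 123 | $-1/6$ | $\omega_1[2z_4+z_5+z_6-\frac12(z_1+z_2+z_3)]+\text{cyc}$ |
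| none | 125 | $-1/2$ | $\frac12(z_1+z_3+z_6+5z_4)-z_2-z_5$ |
| none | 2356 | $-1/8$ | $d$ |
| none | 1456 | $-1/2$ | $-(d-1)\omega_1$ |
| none | 12356 | $-1/4$ | $-\frac32(d-1)(\sigma+2z_1-2z_4)$ |
| none | all | $-1/24$ | $(d-\frac52)\big(\sum_{\rm adj}z_mz_n-\sum z_n^2\big)+9(d-1)\sum_{\rm opp}z_mz_n$ |
| 456 | none | $1/3$ | $1$ |
| 456 | 1 | $1$ | $\nu\equiv z_4-z_3+\frac12(z_1-z_5-z_6)$ |
| 456 | 23 | $1$ | $\nu'\equiv\frac12(z_2-z_4-z_6)$ |
| 456 | 123 | $1/3$ | $\nu\nu'+\text{cyc}$ |
| 2356 | none | $1/4$ | $1$ |
| 2356 | 1 | $1/2$ | $\frac12(z_1+z_4-z_3-z_6)$ |
| 2356 | 14 | $1/4$ | $\frac14(z_1+z_4-z_3-z_6)(z_1+z_4-z_2-z_5)$ |

## IV. Reduction to master integrals

Equation (7) reduces to $A$, $H$, $E$, $F_{12,34;5}=\int_pB_{12}B_{34}/D_5$ and $M=\langle1\rangle$. These scalar integrals were evaluated by Rajantie [6]. With $\Sigma$ the sum of the masses in the integral,

$$
\begin{gathered}
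A=-m\Big[1+2\epsilon\Big(1+\ln\frac\mu{2m}\Big)\Big],\qquad H=\frac1{4\epsilon}+\frac12+\ln\frac\mu\Sigma,\\
E=\frac{A_1+A_2+A_3+A_4}{4\epsilon}-\Sigma\Big(\frac32+\ln\frac\mu\Sigma\Big).
\end{gathered}\tag{14}
$$

For $F$, set $\alpha=m_1+m_2$, $\beta=m_3+m_4$ and $\rho_\alpha=(\alpha-m_5)/(\alpha+m_5)$. Then

$$
F=\frac1{2m_5}\Big[\frac{\pi^2}6+{\rm Li}_2(\rho_\alpha\rho_\beta)-{\rm Li}_2(\rho_\alpha)-{\rm Li}_2(\rho_\beta)\Big].\tag{15}
$$

To obtain this form, use $B_{12}=\arctan(p/\alpha)/p$ and substitute $p=m_5\tan\theta$. The arctangent becomes $\sum_{n\ge1}(-1)^n(\rho_\alpha^n-1)\sin(2n\theta)/n$, and orthogonality of the sines gives Eq. (15).

The integral $M$ is ultraviolet finite. Equation (52) of Ref. [6] expresses it as a one-dimensional integral of elementary functions, and Eq. (39) there covers degenerate masses. We need three values, in which all non-zero masses equal one:

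$$
M=\begin{cases}\frac14(1-\ln2)&\text{two opposite lines massless},\\ \frac13\ln\frac98&\text{one line massless},\\ M_6\approx0.0217376&\text{no line massless}.\end{cases}\tag{16}
$$

**Rings and five-line graphs.** Each term is $1$, $B$ or $BB$ times a rational function of $p^2$ that is bounded at infinity. After partial fractioning:

- The constant part gives $0$, $A_1A_2$ or $E$, respectively.
- Simple poles give $A$, $H$ or $F$.
- Double poles give the derivative $-\partial/\partial m^2$ of these.

Poles at $p^2=0$ follow from the even powers in the small-mass expansion of $H$ and $F$:

$$
\begin{gathered}
\int_p\frac{B_{12}}{p^4}=-\frac1{2\alpha^2},\qquad \int_p\frac{B_{12}B_{34}}{p^2}=\frac1\alpha\ln\frac{\alpha+\beta}\beta+(\alpha\leftrightarrow\beta),\\
\int_p\frac{B_{12}B_{34}}{p^4}=-\Big[\frac1{6\alpha^2\beta}+\frac1{3\alpha^3}\ln\frac{\alpha+\beta}\beta+(\alpha\leftrightarrow\beta)\Big].
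\end{gathered}\tag{17}
$$

**Mercedes graphs.** Every $N$ is at most quadratic in $z_n=D_n-m_n^2$. Up to tetrahedral symmetry, the only cases besides $M$ are

$$
\begin{gathered}
\langle D_1\rangle=F_{26,35;4},\qquad\langle D_1D_4\rangle=E_{2356},\qquad\langle D_1D_2\rangle=A_6H_{345},\\
\langle D_1z_1\rangle=\tfrac12\langle D_1(\sigma-z_4)\rangle-\tfrac12\int_p\frac{p^2C_{62}C_{53}}{D_4}.
\end{gathered}\tag{18}
$$

The last relation follows from $2z_1=\sigma-z_4-(2q_3-q_1)\cdot(2q_2-q_1)$ and Eq. (A1). This completes the evaluation for arbitrary masses. Factors of $d$ must be kept until the poles have cancelled.

## V. Infrared behavior at three loops

Let $\varphi$ be a stationary point of $V_0$ with all $m_i^2>0$. Goldstone modes satisfy this condition, since they have masses $m_a$ in our gauge. Give the unbroken vectors and their ghosts a common mass $\eta$. We show that $V_3$ has a finite limit as $\eta\to0$.

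For unbroken $a,b$ we have $X^{ab}_i=0$, and $f^{abc}=0$ if $c$ is broken. Hence no cubic vertex has exactly one massive leg. The same holds for quartic vertices.

In a skeleton graph, a region with $l$ soft loop momenta and $n$ soft massless lines has degree at least $3l-2n$. This is positive except in two cases:

1. Three massless lines meet at a cubic vertex, with $l=2$. The vertex supplies one more power of soft momentum.
2. At least five lines are massless, with $l=3$. By the previous paragraph all lines are then massless, and the graph is proportional to $\eta$.

In Eq. (9), only terms with two massless propagators can diverge. Massless loops contribute $\Pi=\mathcal O(\max(p,\eta))$, which is integrable.

For massive loops, unbroken generators connect equal masses. Thus $Y=0$, and $U(0)=0$ because $B(0)=-(d-2)A/(2m^2)$. Furthermore $G^{ac}=f^{ace}u^e$ for unbroken $a$, and $u^e$ is a Goldstone direction of mass $m_e$. The $GG$ term in $\Pi^{T,L}_{ab}$ therefore cancels the term containing $\frac12(m_c^2+m_e^2)B_{ce}$. In $\Pi^{\rm gh}_{ab}$ the $XX$ term vanishes. These self-energies are all $\mathcal O(p^2)$, which completes the argument.

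## VI. Quantities of interest

The value of the effective potential at a stationary point is gauge independent order by order in the loop expansion [17, 19]. Let $\varphi_0$ be a tree-level minimum and $\varphi_1=-(V_0'')^{-1}V_1'$. Primes on $V_n$ are derivatives with respect to $(v,x)$ in the Higgs phase, and with respect to $x$ alone when $v=0$.

Expanding the stationarity condition gives the free energy density $T\sum_n\mathcal F_n$, where

$$
\begin{gathered}
\mathcal F_0=V_0,\qquad\mathcal F_1=V_1,\qquad\mathcal F_2=V_2+\tfrac12V_1'\varphi_1,\\
\mathcal F_3=V_3+V_2'\varphi_1+\tfrac12V_1''\varphi_1^2+\tfrac16V_0'''\varphi_1^3 .
\end{gathered}\tag{19}
$$

The second-order shift of the minimum drops out because it multiplies $V_1'+V_0''\varphi_1=0$. Everything is evaluated at $\varphi_0$, where no squared mass is negative. By Sec. V, $\mathcal F_3$ is real and finite. The spikes and imaginary parts met in the direct minimization of Ref. [2] do not arise.

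Let $\Delta$ denote the low-temperature phase minus the high-temperature phase. Then $T_c$ solves $\Delta\mathcal F=0$, the latent heat is $L=T^2\,d\Delta\mathcal F/dT$, and $\Delta\langle\phi^\dagger\phi\rangle=\partial\Delta\mathcal F/\partial m_\phi^2$. With a dot for $d/dT$, the corrections to the two-loop values are

$$
\begin{gathered}
\delta T_c=-\frac{\Delta\mathcal F_3}{\Delta\dot{\mathcal F}_0},\qquad
\delta L=T^2\Delta\dot{\mathcal F}_3+\delta T_c\,\frac d{dT}\big(T^2\Delta\dot{\mathcal F}_0\big),\\
\delta\Delta\langle\phi^\dagger\phi\rangle=\frac{\partial\Delta\mathcal F_3}{\partial m_\phi^2}+\delta T_c\,\Delta(v\dot v).
\end{gathered}\tag{20}
$$

These formulas require a tree-level barrier. The remaining relative error is $\mathcal O(g^4)$ up to logarithms, compared with $\mathcal O(g^3)$ at two loops. If the barrier is radiative, the heavy fields must first be integrated out [20], as in Sec. VII B.

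## VII. Results for the singlet extension

### A. General mixing

For $\phi=(0,v)/\sqrt2$ and $S=x$, define $m_G^2=m_\phi^2+\lambda v^2+\frac12a_1x+\frac12a_2x^2$. Equation (4) gives $m_W^2=g_3^2v^2/4$, $m_Z^2=(g_3^2+g_3'^2)v^2/4$, and squared Goldstone masses $m_G^2+m_{W,Z}^2$. The physical scalars $h_1,h_2$ diagonalize

$$
\begin{pmatrix}m_G^2+2\lambda v^2&(\frac12a_1+a_2x)v\\(\frac12a_1+a_2x)v&m_S^2+2b_3x+3b_4x^2+\frac12a_2v^2\end{pmatrix}.\tag{21}
$$

The temporal fields are further components of $\Phi$, and only $\mathcal A^3$ and $\mathcal B$ mix. The tensors $\lambda$ are derivatives of Eq. (1) in this mass basis, and the $t^a$ are the usual doublet and adjoint generators. With these inputs, Eqs. (7), (19) and (20) give the complete $\mathcal O(g^5)$ thermodynamics of the transition.

For example, take $g_3'=0$, write $\hat g=g_3/2$, and decompose the Higgs fluctuation as $h=\sum_nc_nh_n$. With Goldstone modes $\chi_a$, the gauge couplings of the doublet and singlet are

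$$
\begin{gathered}
f^{abc}=2\hat g\epsilon^{abc},\qquad t^a_{\chi_bh_n}=\hat gc_n\delta^{ab},\qquad t^a_{\chi_b\chi_c}=\hat g\epsilon^{abc},\\
X^{ab}_{h_n}=\hat gm_Wc_n\delta^{ab},\qquad X^{ab}_{\chi_c}=-\hat gm_W\epsilon^{abc},\qquad G^{ab}_{ij}=2\hat g^2\delta^{ab}P_{ij},
\end{gathered}\tag{22}
$$

where $P$ projects onto the doublet.

### B. Heavy singlet

Appendix B of Ref. [2] explains the two-loop trends in the $Z_2$ limit with $x=0$, by integrating out a heavy singlet zero mode. We carry that analysis to three loops. As there, the temporal fields have already been removed. Define

$$
r=\frac{a_2}{4\pi m_S},\qquad s=\frac{b_4}{4\pi m_S},\qquad\ell=\ln\frac\mu{2m_S}.\tag{23}
$$

For the singlet to change the order of the transition, its one-loop terms must compete with $\lambda$ and $m_\phi^2$. We therefore count $s\sim r$, $\lambda\sim g_3^2\sim ra_2$ and $m_\phi^2\sim rm_S^2$.

Matching is done by expanding integrands in the light masses. Two-loop graphs are needed to first order in $m_\phi^2$ and $\lambda$. At three loops we may set $m_\phi^2=\lambda=g_3=0$.

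With $\mathcal M^2=m_S^2+a_2v^2/2$ and $\gamma=\lambda_{hSS}=a_2v$, Eq. (6) gives

$$
V_1+V_2=-\frac{\mathcal M^3}3+\frac34b_4\mathcal M^2-\frac{\gamma^2}4\Big[\frac12+\ln\frac\mu{2\mathcal M}+\frac{m_\phi^2+3\lambda v^2}{8\mathcal M^2}\Big].\tag{24}
$$

The relevant self-energies are $\Pi_{SS}=3b_4A_S-\gamma^2B_{Sh}$ and $\Pi_{hh}=\frac12(a_2A_S-\gamma^2B_{SS})$. After the counterterm has removed the poles, the terms of Eq. (7) are

$$
\begin{aligned}
V_{\rm ring}&=-\frac98b_4^2\mathcal M+\Big(\frac{a_2}{64}-\frac{3b_4}8\Big)\frac{\gamma^2}{\mathcal M}+\Big(\frac{25}{384}+\frac{\ln2}{192}-\frac{\pi^2}{96}\Big)\frac{\gamma^4}{\mathcal M^3},\\
V_{\rm ball}&=3b_4^2\mathcal M\Big(\frac32+\ln\frac\mu{4\mathcal M}\Big)+a_2^2\mathcal M\Big(\frac32+\ln\frac\mu{2\mathcal M}\Big),\\
V_{\rm five}&=\Big(\frac{3\ln2}4b_4+\frac{\pi^2}{24}a_2\Big)\frac{\gamma^2}{\mathcal M},\qquad
V_{\rm Merc}=-\frac{1-\ln2}{32}\frac{\gamma^4}{\mathcal M^3}.
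\end{aligned}\tag{25}
$$

The Higgs kinetic term is also corrected. The sunset integral at external momentum $p$ is $H-p^2/(6\Sigma^2)+\dots$ [6]. It enters the Higgs self-energy with coefficient $-a_2^2/2$, so $Z_\phi=1+r^2/48$.

We expand Eqs. (24) and (25) to order $v^4$ and rescale the field. In the two-loop terms we insert $m_\phi^2=a_2m_S/(8\pi)$, which holds at leading order at the transition. Restoring $4\pi$, the parameters of the remaining gauge-Higgs theory are

$$
\begin{aligned}
\widetilde m^2=m_\phi^2-\frac{a_2m_S}{8\pi}\Big[&1+\big(\tfrac12+\ell\big)r-\tfrac32s-\big(\tfrac12+\tfrac{\pi^2}6+\ell\big)r^2\\
&-\tfrac32(2\ln2-1)rs-3\big(\tfrac18-\ln2+\ell\big)s^2\Big],
\end{aligned}\tag{26}
$$

$$
\begin{aligned}
\widetilde\lambda=\lambda\big(1-\tfrac5{12}r^2\big)-\frac{a_2r}8\Big[&1-2r+\big(\tfrac{2\pi^2}3+\tfrac14-\tfrac76\ln2+\ell\big)r^2\\
&+3(2\ln2-1)rs+3\big(\tfrac98-\ln2+\ell\big)s^2\Big].
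\end{aligned}\tag{27}
$$

The terms linear in $r,s$ inside the brackets agree with Ref. [2]. That reference displays the mass relation twice, with opposite signs of the $a_2b_4$ term, and we confirm the second form. The quadratic terms are new. As a check, their logarithms cancel the running $dm_S^2/d\ln\mu=(2r^2+6s^2)m_S^2$ in both prefactors. The induced $(\phi^\dagger\phi)^3$ operator has coefficient $\mathcal O(r^3)$ and lies beyond this accuracy near the end point of the transition.

**First-order region.** Neglecting hypercharge, lattice simulations show that the transition is first order for $\widetilde\lambda<0.098\,g_3^2$ [21]. By Eq. (27), this means $\lambda<\lambda_*$ with

$$
\lambda_*=0.098\,g_3^2\big(1+\tfrac5{12}r^2\big)+\frac{a_2r}8\Big[1-2r+(6.44+\ell)r^2+1.16\,rs+(1.30+3\ell)s^2\Big].\tag{28}
$$

The term $-2r$ is the zero-mode part of the narrowing found in Ref. [2]. At the natural scale $\mu=2m_S$, every three-loop term is positive for $a_2,b_4>0$. The first-order region therefore widens again, and a fraction of at least $3.2\,r$ of this two-loop reduction is undone.

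To estimate the size, take the benchmark of Ref. [2]: a 400 GeV singlet with four-dimensional couplings $a_2=4$ and $b_4=0.5$, at $T\approx144$ GeV. Leading-order matching gives $m_S\approx235$ GeV and $r\approx0.2$. The bracket in Eq. (28) is then about $1-0.39+0.25$, so more than half of the two-loop term is cancelled.

**Critical temperature.** At $\ell=0$, the three-loop part of $\widetilde m^2$ is

$$
\frac{a_2m_S}{8\pi}\big(2.14\,r^2+0.58\,rs-1.70\,s^2\big).\tag{29}
$$

This is positive for $0\le b_4<1.3\,a_2$. To the present accuracy the transition occurs at $\widetilde m^2=0$, and $\widetilde m^2$ increases with temperature through the transition. In this range the three-loop terms therefore lower $T_c$ further.

## VIII. Discussion

We have derived the three-loop potential of a general 3D gauge-scalar theory and used it to extend the thermodynamics of the singlet model from $\mathcal O(g^4)$ to $\mathcal O(g^5)$. The general formula assumes no hierarchy between scalar and vector masses. It applies equally to doublet, triplet and dark-sector models.

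For a heavy singlet, the two trends of Ref. [2] behave differently at the next order. The decrease of $T_c$ continues, whereas the narrowing of the first-order region is partly reversed. The size of the three-loop term also shows that convergence is slow at $r\approx0.2$.

Two limitations remain. We have not repeated the parameter scan, so the signs established here concern only the heavy-singlet limit. Elsewhere they require numerical evaluation of Eq. (20), which could be compared directly with the lattice data of Ref. [5]. We have also kept the high-$T$ expansion. Where Ref. [2] finds large effects from dimension-six operators, our result would have to be combined with the methods of Refs. [12, 13].

## Appendix A: Derivation of the three-loop integrands

### 1. Combinatorics

For bosons with cubic vertex $\mathcal V$ and quartic vertex $Q$, the one-loop self-energy is $\Pi=\frac12QA-\frac12\int\mathcal V\mathcal V^*/(D_1D_2)$. The three non-skeleton topologies combine into $-\frac14{\rm Tr}(\Pi/D)^2$. The basketball, five-line and Mercedes skeletons have weights $-\frac1{48}$, $\frac18$ and $-\frac1{24}$.

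Ghosts add $-{\rm Tr}\ln(1+\mathcal W/D)$ to the action, where $\mathcal W$ is the ghost vertex. The quadratic term contributes to $\Pi$. The cubic term gives the ghost triangle with weight $\frac13$. In the quartic term, the crossed contraction gives the ghost square with weight $\frac14$. The two uncrossed contractions give $\frac12{\rm Tr}(\Pi^{\rm gh}/D)^2$.

### 2. Self-energies

Let a bubble carry $k_1+k_2=p$, and set $K=k_1-k_2$. From $K\cdot p=D_1-D_2-m_1^2+m_2^2$ and $K^2=2k_1^2+2k_2^2-p^2$,

$$
\int\frac{K_\mu}{D_1D_2}=p_\mu C_{12},\qquad
\frac12\Big[(A_1+A_2)\delta_{\mu\nu}-\int\frac{K_\mu K_\nu}{D_1D_2}\Big]=U_{12}P^T_{\mu\nu}+Y_{12}P^L_{\mu\nu}.\tag{A1}
$$

Here $P^{T,L}$ are the transverse and longitudinal projectors. It follows that $(p+k_1)_\mu$ integrates to $p_\mu R_{12}$.

The scalar-vector loop in $\Pi_{ij}$ has numerator $(p+k_1)^2=2p^2+2k_1^2-k_2^2$. The mixed self-energy is $ip_\mu\Pi^M$. Its scalar, scalar-vector, vector and ghost loops have numerators $K$, $p+k_1$, $(d-1)K$ and $k_2$. The vector loop in $\Pi^{\rm gh}$ has numerator $p\cdot k_1$.

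In the vector self-energy, the coefficient of $f^{ace}f^{bce}$ receives three terms:

- The tadpole gives $\frac12(d-1)(A_c+A_e)\delta_{\mu\nu}$.
- The ghost loop has numerator $\frac14(K_\mu K_\nu-p_\mu p_\nu)$.
- The vector loop has numerator $-\frac12\big[(4p^2+k_1^2+k_2^2)\delta_{\mu\nu}+(d-\frac32)K_\mu K_\nu-\frac92p_\mu p_\nu\big]$.

The scalar loop and scalar tadpole together are $t^a_{kl}t^b_{kl}$ times the second expression in Eq. (A1). All other numerators are constants. This gives Eq. (10).

### 3. Graphs with quartic vertices

For legs $(a\mu,b\nu,a'\rho,b'\tau)$, define $c_s=f^{abe}f^{a'b'e}$, $c_t=f^{aa'e}f^{bb'e}$ and $c_u=f^{ab'e}f^{ba'e}$. The Jacobi identity reads $c_s-c_t+c_u=0$, and the vertex is

$$
Q=(c_t+c_u)\delta_{\mu\nu}\delta_{\rho\tau}+(c_s-c_u)\delta_{\mu\rho}\delta_{\nu\tau}-(c_s+c_t)\delta_{\mu\tau}\delta_{\nu\rho}.\tag{A2}
$$

Its square is $3d(d-1)(c_s^2+c_t^2+c_u^2)$. Since $E$ is symmetric in its masses, Eq. (11) follows.

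The five-line graph is $\frac18\int_pQ\,\overline{\mathcal V}\,\overline{\mathcal V}^*/D$, where $\overline{\mathcal V}$ is a cubic vertex integrated over its bubble:

| Bubble | Third leg $\psi_n$ | Third leg $W^c_\rho$ |
|---|---|---|
| $ij$ | $\lambda_{ijn}B_{ij}$ | $it^c_{ij}p_\rho C_{ij}$ |
| $i,a\mu$ | $it^a_{in}p_\mu R_{ia}$ | $G^{ac}_i\delta_{\mu\rho}B_{ia}$ |
| $a\mu,b\nu$ | $G^{ab}_n\delta_{\mu\nu}B_{ab}$ | $if^{abc}\big(C_{ab}J^++\frac32B_{ab}J^-\big)$ |

Here $J^+=\delta_{\mu\nu}p_\rho-\frac12(\delta_{\nu\rho}p_\mu+\delta_{\mu\rho}p_\nu)$ and $J^-=\delta_{\nu\rho}p_\mu-\delta_{\mu\rho}p_\nu$. The contractions needed for Eq. (12) are

$$
\begin{gathered}
J^+_{\mu\mu\rho}=(d-1)p_\rho,\qquad QJ^+J^-=0,\qquad QJ^-J^-=6(d-1)c_s\,p^2,\\
QJ^+J^+=(d-1)\big(d-\tfrac52\big)(c_t+c_u)\,p^2 .
\end{gathered}
$$

### 4. Mercedes graphs

The 64 assignments of scalars and vectors form eleven tetrahedral orbits. Their sizes, in the order of Table I, are $1,6,3,12,4,4,12,3,12,6,1$. Multiplying by $-\frac1{24}$ gives $w$.

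Each derivative vertex supplies a factor $i$. A vector line ending there is contracted with the difference of the other two incoming momenta. These differences are:

- at $(123)$: $q_2+q_3-2q_1$ for line 1;
- at $(156)$: $q_2+q_3$, $q_2-2q_3$ and $q_3-2q_2$ for lines 1, 5 and 6.

The others follow cyclically. The three differences at a vertex sum to zero. A $WW\psi$ vertex passes the Lorentz index through, and a closed index loop gives $d$.

Using $2q_2\cdot q_3=z_5+z_6-z_1$ and its cyclic images,

$$
\begin{aligned}
(q_2+q_3-2q_1)\cdot(q_2+q_3)&=\omega_1,\\
(q_3-2q_1)\cdot(q_2-2q_1)&=2z_4+z_2+z_3-\tfrac12(z_1+z_5+z_6),\\
(q_3+q_1)\cdot(q_1+q_2)&=2z_4+z_5+z_6-\tfrac12(z_1+z_2+z_3),\\
(q_3+q_1)\cdot(q_2-2q_1)&=z_2+z_5-\tfrac12(z_1+z_3+z_6+5z_4).
\end{aligned}\tag{A3}
$$

These give the bosonic rows with at most four vectors. In row 1456, the trace of $\Gamma$ supplies the factor $d-1$.

With five vectors, two $\Gamma$'s are fully contracted. The result is $d-1$ times

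$$
\omega_1+(q_3+q_1-2q_2)\cdot(q_3-2q_2)+(q_1+q_2-2q_3)\cdot(q_2-2q_3)=\tfrac32(\sigma+2z_1-2z_4).
$$

With six vectors, tetrahedral symmetry forces $N=n_1\sum z_n^2+n_2\sum_{\rm adj}z_mz_n+n_3\sum_{\rm opp}z_mz_n$. To fix the coefficients, take $q_2=q_3=q$ and $q_1=q-p$. Abbreviate $\zeta=p\cdot q$, $\Lambda=p^2+q^2$ and $\Omega=p^2q^2$. Labeling Lorentz indices by their lines, the vertices $(123)$ and $(156)$ multiply to

$$
\begin{aligned}
&4\zeta\,\delta_{23}\delta_{56}-2\big[\delta_{23}(q_5p_6+q_6p_5)+\delta_{56}(p_2q_3+p_3q_2)\big]\\
&+(p_2q_5\delta_{36}+p_3q_6\delta_{25})+(p_2q_6\delta_{35}+p_3q_5\delta_{26}).
\end{aligned}
$$

Contracting these four groups with the other two vertices gives, in order,

$$
\begin{gathered}
24(d-1)\zeta(\Lambda-\zeta),\qquad-4\big[6\Omega+2\zeta^2-5\zeta\Lambda+d(5\zeta\Lambda-4\Omega-4\zeta^2)\big],\\
2\big[2\zeta\Lambda-5\zeta^2+d(4\zeta^2-2\zeta\Lambda+\Omega)\big],\qquad4(d-1)(\Omega-\zeta^2).
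\end{gathered}
$$

The sum is $(22d-28)\Omega-(4d-10)\zeta^2$. Since $2\zeta=\Lambda-z_4$, the terms $z_4^2$, $z_4\Lambda$ and $\Omega$ give $n_2=-n_1=d-\frac52$ and $n_3=9(d-1)$. The $p^4$ term gives a fourth condition, $2n_1+n_2=\frac52-d$, which is satisfied.

A ghost-vector vertex supplies the antighost momentum. In the triangle this is $q_2,q_3,q_1$ for lines $1,2,3$, so $\nu=-(q_2+q_3-2q_1)\cdot q_2$ and $\nu'=-q_3\cdot q_1$. In the square, vector line 1 gives $-(q_3-q_1)\cdot q_2$ and vector line 4 gives $-(q_2-q_1)\cdot q_3$. This completes Table I.

## Appendix B: Comparison with known limits

In this appendix $\ell=\ln(\mu/2m)$, and $Z=A_mH_{mm0}/m$ contains the pole. The counterterm graph replaces $Z$ by $-\ell-\frac12$.

### 1. Unbroken phase

Take $n$ real scalars of mass $m$ without self-couplings. Let $t^at^a=-C_R$, ${\rm tr}\,t^at^b=-T_R\delta^{ab}$ and $f^{ace}f^{bce}=C_A\delta^{ab}$. In units of $nC_Rm$, the contributions are:

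| Graphs | Value |
|---|---|
| Scalar ring | $C_R\big(-Z+\frac{27}8+\frac{\pi^2}6\big)$ |
| Vector ring | $T_R\big(-\frac Z4+\frac1{12}-\frac13\ln2\big)+C_A\big(\frac74Z+\frac38\big)$ |
| Basketball and five-line | $-\big(C_R-\frac14C_A\big)\big(\frac74+\frac{\pi^2}3\big)$ |
| Mercedes 14 | $\big(C_R-\frac12C_A\big)\big(-\frac Z2+\frac54+\frac{\pi^2}3-3\ln2\big)$ |
| Mercedes 123 | $C_A\big(-\frac Z4+\frac9{16}+\frac{\pi^2}{12}\big)$ |

For the adjoint representation, the sum is $C_A\big(\frac{89}{24}+\frac{\pi^2}6-\frac{11}6\ln2\big)$, the result of Braaten and Nieto [7]. For the SU($N$) fundamental, with $n=2N$ and $T_R=g_3^2$, it reproduces Eq. (7) of Ref. [9].

### 2. Broken SU(2) with a light Higgs

Use Eq. (22) with no singlet and $V=0$. The Higgs is massless and all other lines have mass $m=m_W$. Write $F_{\alpha\beta}$ for Eq. (15) at $m_5=1$. In units of $3\hat g^4m$, the reduction of Sec. IV gives the following coefficients:

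| Graphs | $Z$ | $1$ | $\ln2$ | $\ln3$ | $F_{11}$ | $F_{21}$ | $F_{22}$ | $M_6$ |
|---|---|---|---|---|---|---|---|---|
| Rings | $-262$ | $355$ | $242$ | $-\frac{1131}4$ | $-\frac{11}2$ | $21$ | $\frac{2547}{16}$ | 0 |
| Basketballs | $-309$ | $\frac{371}2$ | $-306$ | 0 | 0 | 0 | 0 | 0 |
| Five-line | $897$ | $-\frac{2717}4$ | $939$ | 0 | $11$ | 0 | $-\frac{441}2$ | 0 |
| Mercedes, two $h$ | $-\frac92$ | $\frac54$ | $-2$ | 0 | $-\frac32$ | 0 | 0 | 0 |
| Mercedes, one $h$ | $-9$ | $9$ | $-171$ | $81$ | 0 | $-84$ | $\frac{101}2$ | 0 |
| Mercedes, no $h$ | $-287$ | $207$ | $-287$ | 0 | 0 | 0 | $143$ | $-\frac{283}4$ |
| Sum | $\frac{51}2$ | $\frac{157}2$ | $415$ | $-\frac{807}4$ | $4$ | $-63$ | $\frac{2115}{16}$ | $-\frac{283}4$ |

The pole cancels against the counterterm $\delta m_\phi^2=-51\hat g^4/(4\epsilon)$.

To compare with Ref. [9], we convert to Landau gauge through $V(v)=V^{\rm L}(v+\xi_1+\xi_2)$. Expanding integrands in $m_\phi^2$, Eq. (6) and the Landau-gauge terms of that reference give

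$$
\begin{aligned}
V_1-V_1^{\rm L}&=-\tfrac32mm_\phi^2-\tfrac38m_\phi^4/m+\dots,\\
V_2-V_2^{\rm L}&=9\hat g^2m^2+\hat g^2m_\phi^2\big(\tfrac{31}8-3\ln2-6\ln3\big)+\dots
\end{aligned}
$$

These fix

$$
\xi_1=-\frac32\hat g\Big(1+\frac{m_\phi^2}{4m^2}\Big),\qquad\xi_2=\frac{\hat g^3}m\Big(\frac12-3\ln2-6\ln3\Big).
$$

At $m_\phi^2=0$ we have $V_3^{\rm L}=V_3-\xi_2V_1'-\xi_1V_2^{{\rm L}\prime}-\frac12\xi_1^2V_1''$. The conversion adds $1+\frac{51}2(\ell+\ln2)-\frac{87}2\ln3$ to the renormalized sum of the table. Restoring $4\pi$, we find $V_3^{\rm L}=\aleph\,g_3^5v/(16\pi)^3$ with

$$
\aleph=\frac{801}2+2643\ln2-\frac{2943}2\ln3+2\pi^2-378F_{21}+\frac{6345}8F_{22}-\frac{849}2M_6 .\tag{B1}
$$

Inserting $F_{21}\approx0.639360$ and $F_{22}\approx0.513434$ gives $\aleph\approx791.93$. This agrees with the value $791.9306\ldots$ in Eq. (15) of Ref. [9].

### 3. A check at arbitrary Higgs mass

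In the Abelian Higgs model at its tree-level minimum, set the charge and vector mass to one and write $y=m_h^2$. Consider the integral $M$ with Higgs lines $1,2,3$. Its coefficient follows from setting $z_n=-m_n^2$ in Table I.

The bosonic rows 456, 56, 1 and "none", together with the ghost triangle, give

$$
-\tfrac16\lambda_{hhh}\big[8d-(6+9y)-3y+y^3-2\big].
$$

In unitary gauge a single graph contributes, with three projectors $\delta_{\mu\nu}+q_\mu q_\nu$. It gives

$$
-\tfrac16\lambda_{hhh}\big[8(d-3)+6(y-2)^2+(y-2)^3\big].
$$

Both brackets equal $8(d-1)-12y+y^3$, as gauge independence requires.

## References

[1] K. Kajantie, M. Laine, K. Rummukainen and M. Shaposhnikov, hep-ph/9605288.

[2] L. Niemi and T. V. I. Tenkanen, *Investigating two-loop effects for first-order electroweak phase transitions*, arXiv:2408.15912.

[3] L. Niemi, P. Schicho and T. V. I. Tenkanen, arXiv:2103.07467.

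[4] M. J. Ramsey-Musolf, T. V. I. Tenkanen and V. Q. Tran, arXiv:2409.17554; O. Gould and P. M. Saffin, arXiv:2411.08951.

[5] L. Niemi, M. J. Ramsey-Musolf and G. Xia, arXiv:2405.01191.

[6] A. K. Rajantie, *Feynman diagrams to three loops in three dimensional field theory*, hep-ph/9606216.

[7] E. Braaten and A. Nieto, hep-ph/9510408.

[8] A. Gynther and M. Vepsäläinen, hep-ph/0510375 and hep-ph/0512177.

[9] A. Ekstedt, P. Schicho and T. V. I. Tenkanen, *Cosmological phase transitions at three loops: the final verdict on perturbation theory*, arXiv:2405.18349.

[10] K. Kajantie, M. Laine, K. Rummukainen and M. Shaposhnikov, hep-lat/9510020.

[11] S. P. Martin, Phys. Rev. D **96**, 096005 (2017).

[12] F. Bernardo, M. Chala, L. Gil and P. Schicho, arXiv:2602.06962; F. Bernardo, R. G. Reinle and P. Schicho, arXiv:2605.15176.

[13] P. Navarrete, R. Paatelainen, K. Seppänen and T. V. I. Tenkanen, arXiv:2507.07014; O. Gould, F.-S. Rassouli and P. M. Saffin, arXiv:2610.10692.

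[14] K. Kajantie, M. Laine, K. Rummukainen and M. Shaposhnikov, hep-ph/9508379.

[15] P. Schicho, T. V. I. Tenkanen and J. Österman, arXiv:2102.11145; A. Ekstedt, P. Schicho and T. V. I. Tenkanen, arXiv:2205.08815.

[16] A. D. Linde, Phys. Lett. B **96**, 289 (1980).

[17] B. Kastening, Phys. Rev. D **51**, 265 (1995); S. P. Martin and H. H. Patel, arXiv:1808.07615.

[18] K. Kajantie, M. Laine and Y. Schröder, hep-ph/0109100.

[19] N. K. Nielsen, Nucl. Phys. B **101**, 173 (1975); R. Fukuda and T. Kugo, Phys. Rev. D **13**, 3469 (1976); M. Laine, hep-ph/9411252.

[20] O. Gould and T. V. I. Tenkanen, arXiv:2309.01672.

[21] K. Rummukainen, M. Tsypin, K. Kajantie, M. Laine and M. Shaposhnikov, hep-lat/9805013.
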